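# Improved lower and upper bounds for cosine sign correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(A)$ be the proportion of a period on which the cosines with frequencies in a finite set $A\subset\mathbb N$ all have the same sign. We prove that $P(A)\ge 8\cdot4^{-n}$ for every set of $n\ge3$ frequencies, with exactly two exceptions up to dilation: $\{1,3,9\}$ and $\{1,3,11,33\}$. This contains the four-frequency theorem of Zang, Zhao, Zhao and Zhou, and doubles the best known lower bound for every $n\ge5$. We also construct $n$-element sets with $P(A)\le16n^{\kappa}4^{-n}$, where $\kappa=\log_4(9/5)<0.424$. The best previous exponent was $\log_2(3/2)\approx0.585$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t$ to the nearest integer. For a finite set $A$ of positive integers, put
$$A_+=\{t\in\mathbb T:\|at\|<\tfrac14\text{ for all }a\in A\},\qquad A_-=\{t\in\mathbb T:\|at\|>\tfrac14\text{ for all }a\in A\}.$$
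On these sets the cosines $\cos(2\pi at)$, $a\in A$, are all positive or all negative, respectively. Define
$$P(A)=|A_+|+|A_-|,\qquad p_n=\inf_{|A|=n}P(A).$$
Note that $P(dA)=P(A)$ for every positive integer $d$.

### Previous results

Gonçalves, Oliveira e Silva and Steinerberger [4] proved that $p_2=1/3$. Dou, Goh, Liu, Legate and Pettigrew [2] proved that $p_3=1/9$, attained only by dilates of $\{1,3,9\}$. They also showed that $p_n\le3^{1-n}$ and $p_5\le1/105$. Zang, Zhao, Zhao and Zhou [6, Theorem 1.1] proved that $p_4=1/33$, attained only by dilates of $\{1,3,11,33\}$. Their proof uses correlation identities and a case analysis specific to four frequencies.

For general $n$, Becker obtained $p_n\ge4^{-n}$ (see [6]). The best known bounds are
$$4\cdot4^{-n}\le p_n\le16\,n^{\log_2(3/2)}\,4^{-n},$$
from [6, Theorem 1.3]. Giannitsi and Madrid [3] independently obtained the same lower bound and the same polynomial exponent. They also showed that this exponent is exact for their iterative construction.

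### New results

**Theorem 1.** *Let $A$ be a set of $n\ge3$ positive integers. Then*
$$P(A)\ge8\cdot4^{-n},$$
*unless $A$ is a dilate of $\{1,3,9\}$, where $P(A)=1/9$, or of $\{1,3,11,33\}$, where $P(A)=1/33$.*

**Theorem 2.** *Let $\kappa=\log_4(9/5)=0.4239\ldots$. For every $n\ge1$,*
$$p_n\le16\,n^{\kappa}\,4^{-n}.$$

Together with $p_2=1/3$, Theorem 1 shows that
$$p_n\ge\frac1{2^{2n-3}+1}\quad(n\ge2),\qquad\text{with equality exactly for }n=2,3,4.$$
So the known values $1/3$, $1/9$ and $1/33$ are the equality cases of a single inequality. For $n=4$, Theorem 1 also gives a gap: every non-extremal quadruple has $P(A)\ge1/32$. For $n=5$ it gives $1/128\le p_5\le1/105$, where the previous lower bound was $1/256$. We do not determine $p_5$, or decide whether $4^np_n$ is bounded.

### Methods

We express $P(A)$ as the total length of a periodic family of parallel lines inside a cube. If the lines that miss the centre contribute little length, a greedy selection turns the family into a cube packing of a torus (Section 3). If the largest frequency is large, we instead use a weighted difference-set argument (Section 4). Averaging over translates of a cube and then taking differences goes back to Blichfeldt and van der Corput, and is also used in [3, 6].

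For Theorem 2 we follow the scheme of [3, 6], which repeatedly dilates a good set and adjoins new frequencies. Those papers adjoin the cyclic construction of Polak and Schrijver [5, Theorem 9.3.3], which roughly doubles $n$ at a cost of $3/2$. We adjoin two coupled geometric progressions, which roughly quadruples $n$ at a cost of $9/5$ instead of $9/4$. Our sign argument is in the spirit of the $P_0$-matrix criterion of Buys, Polak and Zuiddam [1].

## 2. Lines through a cube

Throughout Sections 2–5, let $A=\{a_1>\dots>a_n\}$ with $n\ge3$. By dilation invariance we assume $\gcd A=1$. Put
$$b_i=\begin{cases}a_i&\text{if all elements of $A$ are odd},\\2a_i&\text{otherwise},\end{cases}\qquad N=b_1,\qquad v=(b_1,\dots,b_n)/N.$$
Thus $1=v_1>v_2>\dots>v_n>0$. Let $e_1,\dots,e_n$ be the standard basis, let $\mathbf 1=(1,\dots,1)$, and set
$$H=\mathbb Rv+4\mathbb Z^n+\{0,2\cdot\mathbf 1\},\qquad K=(-1,1)^n.$$

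The group $H$ is a locally finite union of lines parallel to $v$. We measure length along these lines by the first coordinate, and denote it by $\operatorname{len}$. Every hyperplane $x_i=c$ meets $H$ in a set of length zero.

Modulo $4\mathbb Z^n$, the group $H$ consists of the simple closed curve $t\mapsto4(a_1t,\dots,a_nt)$, $t\in\mathbb T$, and its translate by $2\cdot\mathbf 1$. Each curve has length $4a_1$, and they coincide exactly when all $a_i$ are odd. They pass through $K$ for $t\in A_+$ and $t\in A_-$, respectively. If all $a_i$ are odd, then $|A_+|=|A_-|$. In both cases, therefore,
$$\operatorname{len}(H/4\mathbb Z^n)=4N,\qquad \operatorname{len}(H\cap K)=2NP(A).\tag{1}$$

Let $\Lambda=H/\mathbb Rv$ be the group of lines of $H$, viewed inside the vector space $\mathbb R^n/\mathbb Rv$. For $\lambda\in\Lambda$ put $L(\lambda)=\operatorname{len}(\lambda\cap K)$. Then $L(0)=2$ and $L(-\lambda)=L(\lambda)$. By (1),
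$$P(A)=\frac{1+w}{N},\qquad\text{where}\quad w=\frac12\sum_{\lambda\ne0}L(\lambda).\tag{2}$$

**Lemma 3.** *If $w<1$, then*
$$b_2\ge\frac N{3+w}\qquad\text{and}\qquad b_3\ge\frac N{16(1+w)}.$$

*Proof.* The points $sv-4e_1$ with $3<s<\min(5,1/v_2)$ lie in $K$, on a nonzero line of $\Lambda$. Hence $w\ge\min(2,\,1/v_2-3)$, which gives the first inequality.

For the second, split $[0,1/v_3)$ into sixteen classes according to the residues of $\lfloor s\rfloor$ and $\lfloor v_2s\rfloor$ modulo $4$. Some class $E$ has measure at least $1/(16v_3)$. It is a finite union of half-open intervals, and so has a least element $s_0$.

For $s\in\pm(E-s_0)$ we have $sv\in K+4\mathbb Z^n$. These values of $s$ form a set of measure $2|E|$ in $(-a_1,a_1)$, and on that interval $s\mapsto sv$ is injective modulo $4\mathbb Z^n$. Thus $2(1+w)\ge2|E|\ge1/(8v_3)$. ∎

## 3. A greedy packing argument

Put $Q_d=(2\cdot4^d+1)/3$, so that $Q_0=1$ and $Q_d=4Q_{d-1}-1$. The following packing bound is known; see [5, Section 9.3] and [3, Lemma 2.1].

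**Lemma 4.** *Suppose that any two members of a finite family of points in $(\mathbb R/4\mathbb Z)^d$ are at circular distance greater than $1$ in some coordinate. Then the family has at most $Q_d$ members.*

*Proof.* The case $d=0$ is trivial. For $d\ge1$, cover the last circle by four closed arcs of length $1$, with one endpoint at the last coordinate of some member. By induction, each arc contains the last coordinates of at most $Q_{d-1}$ members. One member is counted twice, so there are at most $4Q_{d-1}-1$. ∎

**Proposition 5.** *If $w<1$, then for $1\le r\le n$,*
$$\sum_{i=1}^r b_i\prod_{\substack{j\le r\\ j\ne i}}(1-wv_j)\le4^{r-1}Q_{n-r}.$$

*Proof.* For $z\in\mathbb R^r$, put
$$U_z=\prod_{i=1}^r[z_i,z_i+1]\times\mathbb R^{n-r},\qquad \Omega=\{0\}^r\times4\mathbb Z^{n-r}.$$
The lines of $H$ meet $U_z$ in compact segments, which we call chords. The group $\Omega$ permutes the chords freely, with finitely many orbits. Let $J_1,\dots,J_k$ represent the orbits of the chords of length greater than $w$. We first show that
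$$k\le Q_{n-r}.\tag{3}$$

For $\varepsilon>0$, put
$$K_\varepsilon=(-1-\varepsilon,1+\varepsilon)^n,\qquad K_\varepsilon^+=K_\varepsilon\cap\{x_1\ge0\},\qquad w_\varepsilon=\sum_{\lambda\ne0}\operatorname{len}(\lambda\cap K_\varepsilon^+).$$
By central symmetry, $w_\varepsilon=\frac12\sum_{\lambda\ne0}\operatorname{len}(\lambda\cap K_\varepsilon)$, which tends to $w$ as $\varepsilon\to0$. Fix $\varepsilon$ so that every $J_i$ has length greater than $w_\varepsilon$.

We now choose points one at a time. Call a point $q\in J_i$ *available* if no point of $J_i$ has been chosen, and $q\notin p+\Omega+K_\varepsilon$ for every point $p$ already chosen. The available points form a compact set. While this set is nonempty, choose an available point with the least first coordinate. The process stops after at most $k$ steps.

Suppose that no point of some $J_i$ is chosen. Each $q\in J_i$ became unavailable when some point $p$ was chosen with $q\in p+\omega+K_\varepsilon$ for an $\omega\in\Omega$. Since $q$ was available at that step, $q_1\ge p_1=(p+\omega)_1$. Hence the sets $p+\omega+K_\varepsilon^+$ cover $J_i$.

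Let $\lambda_i$ be the line containing $J_i$. The points $p+\omega$ lie on distinct lines of $H$, none of which is $\lambda_i$. So the lines $\lambda_i-p-\omega$ are distinct nonzero elements of $\Lambda$, and
$$\operatorname{len}J_i\le\sum_{p,\omega}\operatorname{len}\bigl((\lambda_i-p-\omega)\cap K_\varepsilon^+\bigr)\le w_\varepsilon.$$
This contradicts the choice of $\varepsilon$.

Thus $k$ points are chosen. Any two of them differ by at most $1$ in each of the first $r$ coordinates, and their difference is not in $\Omega+K_\varepsilon$. So they are at distance at least $1+\varepsilon$ modulo $4$ in one of the last $n-r$ coordinates. Lemma 4 now gives (3).

It remains to average over $z$. For $0\le u<1$, let
$$\Phi_z(u)=\sum_J\max(\operatorname{len}J-u,\,0),$$
where $J$ runs over one chord from each orbit. This is the length, modulo $\Omega$, of the set of $x\in H$ with $x\in U_z$ and $x+uv\in U_z$. These two conditions say that the first $r$ coordinates of $x$ lie in a box with sides $1-uv_i$. By (1) and Fubini's theorem, the mean of $\Phi_z(u)$ over $z\in[0,4)^r$ is
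$$4^{1-r}N\prod_{i=1}^r(1-uv_i).$$
For $w<u<1$, inequality (3) gives $\Phi_z(w)-\Phi_z(u)\le(u-w)Q_{n-r}$. Average over $z$, divide by $u-w$, and let $u$ decrease to $w$. ∎

## 4. Large frequencies

**Proposition 6.** *If $N>4^{n-1}$, then $P(A)\ge8\cdot4^{-n}$.*

*Proof.* Put $\mu=N/4^{n-1}>1$. By (2), we must show that $1+w\ge2\mu$.

For $z\in\mathbb R^n$, let $C_z=z+(0,1)^n$ and $g(z)=\operatorname{len}(H\cap C_z)$. The function $g$ is continuous and $4\mathbb Z^n$-periodic, and by (1) its mean is $\mu$.

Let $S_z\subset\Lambda$ be the finite set of lines meeting $C_z$. For $p\in S_z$ put $\ell_z(p)=\operatorname{len}(p\cap C_z)\in(0,1]$. The difference set of two parallel segments is a segment whose length is the sum of their lengths. Since $C_z-C_z=K$,
$$L(p-q)\ge\ell_z(p)+\ell_z(q)\qquad(p,q\in S_z).\tag{4}$$

*Step 1: a cube containing the greatest length.* Let $G=\max g\ge\mu$, and write $S,\ell$ for $S_z,\ell_z$ at a point where the maximum is attained. Since $G>1$, the set $S$ has $k\ge2$ elements.

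Chord length is a concave function on the projection of a convex body. So the minimum of $\ell$ on $S$ is attained at a vertex of the convex hull of $S$. Choose a linear functional $\varphi$ on $\mathbb R^n/\mathbb Rv$ that is injective on $\Lambda$ and is maximized over $S$ at this vertex. Call $\lambda\in\Lambda$ *positive* if $\varphi(\lambda)>0$. Then $w$ is the sum of $L(\lambda)$ over the positive $\lambda$.

List $S$ as $p_1,\dots,p_k$ in increasing order of $\varphi$. Then $\ell(p_k)=\min_S\ell\le G/2$. Consider the path
$$p_k,\ p_1,\ p_{k-1},\ p_2,\ p_{k-2},\ \dots$$
through all of $S$. Its edges give $k-1$ distinct positive differences, because their $\varphi$-values strictly decrease along the path. Every vertex except the two ends lies on two edges. By (4), these differences contribute at least
$$2G-\ell(p_k)-1\tag{5}$$
to $w$.

If $S-S$ has any other positive element, it contributes at least $2\ell(p_k)$ more. Then $1+w\ge2G\ge2\mu$, and we are done.

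So assume that $S-S$ has exactly $k-1$ positive elements. The two increasing lists
$$p_2-p_1,\ \dots,\ p_k-p_1\qquad\text{and}\qquad p_3-p_2,\ \dots,\ p_k-p_2,\ p_k-p_1$$
must then agree, so $S$ is an arithmetic progression. Let $\Pi\subset\mathbb R^n$ be the two-dimensional subspace spanned by the line $p_2-p_1$. It contains $v$ and every line in $S-S$. Put
$$w'=\frac12\sum_{\lambda\not\subset\Pi}L(\lambda).$$
By (5) and $\ell(p_k)\le G/2$,
$$1+w\ge\tfrac32G+w'.\tag{6}$$

*Step 2: if $H\cap C_z$ meets two different cosets of $\Pi$, then $g(z)\le w'$.* Choose a linear functional $\psi$ that vanishes on $\Pi$ and is not constant on $S_z$. Let $S^-$ and $S^+$ be the subsets of $S_z$ on which $\psi$ is least and greatest. Let $p^\pm$ minimize $\varphi$ on $S^\pm$. Consider the differences
$$q-p^-\quad(q\in S_z\setminus S^-),\qquad\qquad p^+-p\quad(p\in S^-\setminus\{p^-\}).$$

All of them have $\psi>0$. They are also distinct. Indeed, $q-p^-=p^+-p$ would force $q\in S^+$, and then
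$$\varphi(q-p^-)\ge\varphi(p^+-p^-)>\varphi(p^+-p).$$
Every element of $S_z$ occurs in at least one of these differences. So (4) gives $w'\ge g(z)$.

*Step 3: a row of four cubes.* Since $n\ge3$, some $e_j$ is not in $\Pi$. Put
$$T(z)=\sum_{i=0}^3g(z+ie_j).$$
The four cubes fill one period in the direction $e_j$, so $T(z)$ does not depend on $z_j$. The mean of $T$ is $4\mu$. Fix $z$ with $T(z)\ge4\mu$.

We claim that $g(z+\theta e_j)\le w'$ for some $\theta\in\mathbb R$. Otherwise, by Step 2, each set $H\cap C_{z+\theta e_j}$ is nonempty and lies in a single coset $c(\theta)$ of $\Pi$. The cubes are open, so $c(\theta)$ is locally constant and hence constant. But periodicity gives $c(4)=c(0)+4e_j\ne c(0)$. This proves the claim.

For this $\theta$, using (6),
$$4\mu\le T(z+\theta e_j)\le w'+3G\le2(1+w).\qquad∎$$

## 5. Proof of Theorem 1

We first evaluate the two exceptional sets. Since $\{1,3\}_+=(-\frac1{12},\frac1{12})$, we have
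$$\{1,3,9\}_+=(-\tfrac1{36},\tfrac1{36}),\qquad\{1,3,11,33\}_+=(-\tfrac1{132},\tfrac1{132}).$$
All these frequencies are odd, so the values of $P$ are $1/9$ and $1/33$.

Now put $M=4^n/8\ge8$, and suppose that $P(A)<1/M$. By (2),
$$N>M(1+w).\tag{7}$$
Proposition 6 gives $N\le2M$, so $w<1$. Proposition 5 with $r=1$ then gives
$$N\le\frac{4M+1}3,\qquad\text{and hence}\qquad w<\frac13+\frac1{3M}\le\frac38.\tag{8}$$

With $r=2$ and $r=3$, it gives
$$N+(1-2w)b_2\le\tfrac43(M+1),\tag{9}$$
$$N+(1-2w)b_2+(1-4w)b_3\le\tfrac43(M+4).\tag{10}$$
For (10), note that the left side of Proposition 5 with $r=3$ equals
$$N+b_2+b_3-2w(b_2+b_3+v_2b_3)+3w^2v_2b_3,$$
and that $v_2\le1$.

By Lemma 3 and (7),
$$N+(1-2w)b_2\ \ge\ N\,\frac{4-w}{3+w}\ >\ M\,\frac{(1+w)(4-w)}{3+w}\ \ge\ M\,\frac{4+w}3.\tag{11}$$
The last inequality is equivalent to $2w(1-2w)\ge0$. Comparing (9) and (11), we obtain
$$w<4/M.\tag{12}$$

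**The case $n\ge5$.** Here $M\ge128$, so $w<1/32$. By Lemma 3 and (7), $b_3>M/16\ge8$. By (11), the left side of (10) exceeds $\frac43M+7$. The right side is $\frac43M+\frac{16}3$, a contradiction.

**The case $n=4$.** Here $M=32$ and $w<1/8$, and the right side of (9) is $44$. By (9) and (11), $N<44\cdot\frac{25}{31}<36$. So $N\in\{33,34,35\}$.

- If $N=35$, Lemma 3 gives $b_2\ge12$. The left side of (9) then exceeds $35+\frac34\cdot12=44$, a contradiction.
- If $N=34$, then $w<1/16$ by (7), and again $b_2\ge12$. The left side of (9) exceeds $34+\frac78\cdot12>44$, a contradiction.

So $N=33$. Hence $b_i=a_i$, all these numbers are odd, and $w<1/32$ by (7). Lemma 3 and (9) give $10<b_2<12$, so $b_2=11$. Now (10) gives
$$b_3\le\frac{4+22w}{1-4w}<6.$$

Every frequency therefore divides $165$, so all zeros of the cosines lie in $\frac1{660}\mathbb Z$. Thus $w=33P(A)-1\in\frac1{20}\mathbb Z$, which forces $w=0$. It follows that $b_3\le4$, and so $A=\{33,11,3,1\}$.

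**The case $n=3$.** Here $M=8$, the right side of (9) is $12$, and $N\in\{9,10,11\}$ by (7) and (8). If $N=10$ then $w<1/4$, and if $N=11$ then $w<3/8$. In both cases Lemma 3 gives $b_2\ge4$, and the left side of (9) exceeds $12$.

So $N=9$, all frequencies are odd, and $w<1/8$. Now (9) gives $b_2<4$, so $A=\{9,3,1\}$. ∎

## 6. Proof of Theorem 2

Adapting a definition from [3], call a finite set $B$ of positive integers *$\eta$-isolating* if $B_-=\varnothing$ and $\|t\|<\eta$ for every $t\in B_+$. Such a set has $P(B)\le2\eta$.

The set $\{1,3,4,12\}$ is $\frac1{48}$-isolating. Indeed, on its positive set $\|t\|<\frac1{12}$ and $\|4t\|<\frac1{12}$, which forces $\|t\|<\frac1{48}$. A point of its negative set would satisfy $\|t-\frac12\|<\frac1{12}$ and $\|4t-\frac12\|<\frac1{12}$. This is impossible, since the first inequality gives $\|4t\|<\frac13$.

Put $R_m=(4^m-1)/3$. The next lemma rests on an observation about base-four digits that is also used in [3, 6].

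**Lemma 7.** *Let $m\ge0$, and let $\xi\in\mathbb T$ satisfy $\|4^i\xi\|<\frac14$ for $0\le i<m$. There is a real number $\sigma\equiv R_m\xi\pmod1$ such that, for every real $y\equiv\xi\pmod 1$, the number $Y=y+3\sigma$ satisfies:*

1. *$\lfloor Y\rfloor=\lfloor y\rfloor$;*
2. *$Y=4^my$ if $0\le y<3\cdot4^{-m}$.*

*Proof.* For $m=0$, take $\sigma=0$. Otherwise let $u\in[0,1)$ represent $\xi$. The first $m$ base-four digits of $u$ belong to $\{0,3\}$, so $\lfloor4^mu\rfloor=3c$ for an integer $c\ge0$. Put $\sigma=R_mu-c$. Then
$$Y=\lfloor y\rfloor+\bigl(4^mu-\lfloor4^mu\rfloor\bigr),$$
which proves the first assertion. If $0\le y<3\cdot4^{-m}$, then $y=u$ and $c=0$, which proves the second. ∎

**Proposition 8.** *Let $B$ be $\eta$-isolating. Let $m\ge1$ and $0\le k\le2m$ be integers, with $\eta\le4^{-m}/5$. Put*
$$h=5R_k+2,\qquad D=R_mh+2R_k+1,$$
$$A=\{4^i:0\le i<k\}\ \cup\ \{4^ih:0\le i<m\}\ \cup\ DB.$$
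*Then $|A|=|B|+m+k$, and $A$ is $(\eta/D)$-isolating. Moreover $D>\frac59\,4^{m+k}$, and $D>\frac23\,4^m$ if $k=0$.*

*Proof.* The three parts of $A$ are disjoint, since $4^{k-1}<h$ and $4^{m-1}h<D$. The bounds on $D$ follow from the identities
$$3h=5\cdot4^k+1,\qquad15D=(5\cdot4^m+1)h+3.$$
Also $A_-=\varnothing$, because $DB\subset A$.

Let $t\in A_+$. Then $Dt\equiv\tau\pmod1$ for a real $\tau$ with $|\tau|<\eta$. Replacing $t$ by $-t$ if necessary, assume $\tau\ge0$.

Apply Lemma 7 to $ht$ with parameter $m$, and to $t$ with parameter $k$. This gives real numbers $\sigma_1\equiv R_mht$ and $\sigma_2\equiv R_kt\pmod1$. Define
$$y_1=2\tau-2\sigma_1+\sigma_2,\qquad y_2=\tau-\sigma_1-2\sigma_2,\qquad Y_i=y_i+3\sigma_i.$$
Modulo $1$,
$$y_1\equiv(2D-2R_mh+R_k)t=ht,\qquad y_2\equiv(D-R_mh-2R_k)t=t.$$
So the conclusions of Lemma 7 hold for both pairs $(y_i,Y_i)$. Direct substitution gives two identities between real numbers:
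$$5Y_2+y_2=3y_1,\qquad\qquad5Y_1+y_1+3y_2=15\tau.\tag{13}$$

Suppose $y_2<0$. Then $Y_2<0$, so $y_1<0$ by the first identity, and hence $Y_1<0$. The second identity now contradicts $\tau\ge0$. Therefore $y_2\ge0$, and the same reasoning shows that $Y_2$, $y_1$ and $Y_1$ are nonnegative.

The second identity gives $y_1\le15\tau<3\cdot4^{-m}$, so $Y_1=4^my_1$. Using both identities again,
$$y_2\le3y_1\le9\tau\,4^{-m}<\tfrac95\,4^{-2m}<3\cdot4^{-k}.$$
Hence $Y_2=4^ky_2$, and the first identity becomes $y_1=hy_2$. Consequently $\sigma_1=R_mhy_2$ and $\sigma_2=R_ky_2$, and
$$\tau=y_2+\sigma_1+2\sigma_2=Dy_2.$$
Since $t\equiv y_2\pmod 1$, we conclude that $\|t\|<\eta/D$. ∎

*Proof of Theorem 2.* For $n\le6$, the theorem follows from the bound $p_n\le P(\{1,3,\dots,3^{n-1}\})=3^{1-n}$ of [2]. Assume $n\ge7$.

Apply Proposition 8 to $\{1,3,4,12\}$ with $(m,k)=(1,2)$. Here $h=27$ and $D=38$, so
$$B_0=\{1,4,27,38,114,152,456\}$$
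is $\eta_0$-isolating with $\eta_0=1/1824$. Put $n_0=7$ and $m_0=4$. Then $\eta_0\le4^{-m_0}/5$ and $\eta_0<9\cdot4^{-n_0}$.

Suppose that $B_j$ has $n_j$ elements and is $\eta_j$-isolating, with $\eta_j\le4^{-m_j}/5$. Proposition 8 with $(m,k)=(m_j,2m_j)$ gives an $\eta_{j+1}$-isolating set $B_{j+1}$ of size $n_{j+1}$, where
$$n_{j+1}=n_j+3m_j,\qquad\eta_{j+1}<\tfrac95\,4^{-3m_j}\eta_j<4^{1-4m_j}/5.$$
So we may continue with $m_{j+1}=4m_j-1$. By induction,
$$n_j\ge m_j=\frac{11\cdot4^j+1}3,\qquad 2\eta_j4^{n_j}\le18\left(\frac95\right)^j\le18\left(\frac{3m_j}{11}\right)^{\kappa}.$$

Choose $j$ with $n_j\le n<n_{j+1}$, and put $d=n-n_j$. If $d=0$, use $B_j$. If $1\le d\le m_j$, apply Proposition 8 to $B_j$ with $(m,k)=(d,0)$. Since $m_j\le n$, in both cases
$$4^np_n\le\frac32\cdot18\left(\frac{3n}{11}\right)^\kappa.\tag{14}$$

If $m_j<d<3m_j$, apply Proposition 8 with $(m,k)=(m_j,d-m_j)$. Now $m_j\le n/2$, so the factor $\frac32$ in (14) is replaced by $\frac95\,2^{-\kappa}=\sqrt{9/5}<\frac32$. Thus (14) holds in every case.

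Finally, $4^{-\kappa}=5/9$ and $\kappa<1/2$, so
$$27\left(\frac3{11}\right)^\kappa=15\left(\frac{12}{11}\right)^\kappa<15\sqrt{\frac{12}{11}}<16.\qquad∎$$
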